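\documentclass{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hp}{H^{\mathrm{perm}}}
\newcommand{\Hpn}{H^{\mathrm{perm}}_n}
\newcommand{\Cl}{\mathcal{C}(\lambda)}
\newcommand{\Cw}{\mathcal{C}^{\omega}(\lambda)}
\newcommand{\CPA}{\mathrm{CPA}(\lambda)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The sharp generic growth of permutation entropy\\ and the Lipschitz threshold for convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

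\begin{document}

\maketitle

\begin{abstract}
Maga and Szepessy recently proved that the order-$n$ permutation entropy of a generic continuous Lebesgue measure-preserving interval map is $o(n)$ along one subsequence and $(1-o(1))n\log n$ along another.

We determine all sequences that it follows. A generic map satisfies $\liminf_n|\Hpn(f)-b_n|=0$ if and only if
\[
\limsup_{n\to\infty}\ \min\Big\{b_n,\ \frac{\log n!-b_n}{n}\Big\}=\infty .
\]
When this condition fails, no aperiodic measure-preserving map, continuous or not, stays within bounded distance of $b_n$ along a subsequence.

We also find the regularity at which the oscillation stops. For every Lebesgue measure-preserving map that is Lipschitz or of bounded variation, $\Hpn(f)/n$ converges to the Kolmogorov--Sinai entropy, with no assumption of piecewise monotonicity. For every modulus of continuity weaker than Lipschitz, the ratio generically has lower limit zero and upper limit infinity.
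\end{abstract}

\section{Introduction}

Let $f:[0,1]\to[0,1]$ preserve the Lebesgue measure $\lambda$, and choose $x$ uniformly at random. The relative order of $x,f(x),\dots,f^{n-1}(x)$ is a random permutation. Its Shannon entropy $\Hpn(f)$ is the order-$n$ permutation entropy of Bandt and Pompe \cite{BP}. Bandt, Keller and Pompe \cite{BKP} proved that $\Hpn(f)/n$ tends to the Kolmogorov--Sinai entropy $h_{KS}(f)$ if $f$ has finitely many continuous monotone pieces. Gutjahr and Keller \cite{GK} allowed aperiodic maps with countably many monotone pieces, provided the partition into pieces has finite entropy. They pointed out that it is open how far piecewise monotonicity can be relaxed; see also the survey \cite{GK2020}.

Some hypothesis is needed. Let $\Cl$ be the space of continuous $\lambda$-preserving maps with the uniform metric. Maga and Szepessy \cite[Theorem~1.1]{MS} showed that a generic $f\in\Cl$, in the sense of Baire category, satisfies
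\begin{equation}\label{eq:MS}
\liminf_{n\to\infty}\frac{\Hpn(f)}{n}=0,\qquad \limsup_{n\to\infty}\frac{\Hpn(f)}{n\log n}=1 .
\end{equation}
This followed the proof by Bobok, \v{C}in\v{c}, Oprocha and Troubetzkoy \cite{BCOT} that $h_{KS}$ vanishes generically, and a theorem of Maga \cite{Maga} on sampling entropy.

Statement \eqref{eq:MS} leaves open how small $\Hpn(f)$ becomes, how close it comes to $\log n!$, and which values it takes in between. Our main result answers all three questions. A map is \emph{aperiodic} if its periodic points form a null set.

\begin{theorem}\label{thm:main}
For a sequence $(b_n)$ of real numbers, the following are equivalent.
\begin{enumerate}
\item[(i)] For every sequence $(\eps_n)$ of positive numbers, a generic $f\in\Cl$ satisfies $|\Hpn(f)-b_n|<\eps_n$ for infinitely many $n$.
\item[(ii)] Some aperiodic $\lambda$-preserving Borel map $f$ satisfies $\liminf_n|\Hpn(f)-b_n|<\infty$.
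\item[(iii)] $\displaystyle\limsup_{n\to\infty}\ \min\Big\{b_n,\ \frac{\log n!-b_n}{n}\Big\}=\infty$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:extremes}
If $a_n\to\infty$, however slowly, then a generic $f\in\Cl$ satisfies
\[
\liminf_{n\to\infty}\frac{\Hpn(f)}{a_n}=0,\qquad
\liminf_{n\to\infty}\frac{\log n!-\Hpn(f)}{n\,a_n}=0 .
\]
\end{corollary}

\begin{remark}
The choice $a_n=\log\log n$ already improves both halves of \eqref{eq:MS}. Theorem \ref{thm:main} also applies to intermediate sequences such as $\sqrt n$, $tn$ with $t>0$, or $\theta\log n!$ with $0<\theta<1$. Each is matched infinitely often, with additive error as small as we wish. The residual set depends on the sequences chosen.
\end{remark}

Neither half of Corollary \ref{cor:extremes} can be improved, because of the following bounds for individual maps.

\begin{proposition}\label{prop:bounds}
Every aperiodic $\lambda$-preserving Borel map $f$ satisfies
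\[
\lim_{n\to\infty}\Hpn(f)=\infty,\qquad \lim_{n\to\infty}\frac{\log n!-\Hpn(f)}{n}=\infty .
\]
\end{proposition}

We next ask how much regularity rules out the oscillation. Put
\[
\Lambda(x)=\Lambda_f(x)=\sup_{y\ne x}\frac{|f(y)-f(x)|}{|y-x|}.
\]

\begin{theorem}\label{thm:conv}
Let $f$ be a $\lambda$-preserving Borel map with $\int\log^+\Lambda_f\,d\lambda<\infty$. Then $f$ is differentiable almost everywhere and
\[
\lim_{n\to\infty}\frac{\Hpn(f)}{n}=h_{KS}(f)=\int_0^1\log|f'|\,d\lambda .
\]
\end{theorem}

\begin{corollary}\label{cor:BV}
The conclusion of Theorem \ref{thm:conv} holds for every $\lambda$-preserving map of bounded variation, and in particular for every Lipschitz one. More generally, it holds if $[0,1]$ is covered, up to a null set, by countably many disjoint intervals $I_k$ on which $f$ has variations $v_k$ with
$\sum_k|I_k|\log\big((1+v_k)/|I_k|\big)<\infty$.
\end{corollary}

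\begin{remark}
A monotone piece has $v_k\le1$. Thus Corollary \ref{cor:BV} contains the Lebesgue case of the theorems of \cite{BKP,GK}. Those theorems allow arbitrary invariant measures, which we do not treat.
\end{remark}

The Lipschitz condition cannot be replaced by any weaker modulus of continuity. Let $\omega$ be increasing and concave on $[0,1]$ with $\omega(0)=0$. Let $\CPA$ be the set of piecewise affine maps in $\Cl$, and let $\Cw$ be its closure in the norm
\[
\|u\|_\omega=\|u\|_\infty+\sup_{x\ne y}\frac{|u(x)-u(y)|}{\omega(|x-y|)} .
\]
This is a complete metric space. If $\omega(t)/t$ is bounded, its elements are Lipschitz and Corollary \ref{cor:BV} applies to all of them. In the remaining case, which includes all H\"older exponents below one, we have the opposite behavior.

\begin{theorem}\label{thm:modulus}
If $\omega(t)/t\to\infty$ as $t\to0$, then a generic $f\in\Cw$ satisfies
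\[
\liminf_{n\to\infty}\frac{\Hpn(f)}{n}=0,\qquad \limsup_{n\to\infty}\frac{\Hpn(f)}{n}=\infty .
\]
\end{theorem}

\begin{remark}
We do not determine the exact extreme growth rates in $\Cw$. For topological entropy in other low-regularity spaces, related genericity results are due to de Faria, Hazard and Tresser \cite{FHT} and to Johansson and Mescolini \cite{JM}.
\end{remark}

Proposition \ref{prop:bounds} is proved in Section \ref{sec:bounds}, and Theorem \ref{thm:conv} in Section \ref{sec:conv}. The results on generic maps are proved in Section \ref{sec:generic}.

\section{Preliminaries}

\subsection{Shannon entropy}

Logarithms are natural, and $h_2(t)=-t\log t-(1-t)\log(1-t)$. We use two standard estimates. If, given the value of $Y$, the variable $X$ takes at most $M(Y)$ values, then
\begin{equation}\label{eq:count}
H(X)\le H(Y)+\E\log M(Y).
\end{equation}
If $N$ takes values in the nonnegative integers, then
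\begin{equation}\label{eq:integer}
H(N)\le 1+\log(1+\E N).
\end{equation}

\subsection{Permutation entropy for interval maps}

Unless stated otherwise, a \emph{map} is a $\lambda$-preserving Borel map of $[0,1]$. Functions on $[0,1]$ are viewed as random variables, and $\B$ is the Borel $\sigma$-algebra. We write $x_t=f^t(x)$.

Let $\Pi_n(x)=\Pi_n^f(x)\in S_n$ be the order pattern of $x_0,\dots,x_{n-1}$. Following \cite{MS}, we set $\Pi_n(x)=\ast$ if two of these points coincide. Then $\Hpn(f)=H(\Pi_n)$. If $P$ is the set of periodic points of least period less than $n$, then $P\subset\{\Pi_n=\ast\}\subset f^{-n}P$ and $P\subset f^{-1}P$. Hence, modulo null sets, $\{\Pi_n=\ast\}$ equals $P$ and is invariant.

For a finite partition $Q$, let $Q(x)$ be the element containing $x$, and let $Q^n=\bigvee_{t<n}f^{-t}Q$ be the itinerary of length $n$. The entropy $h(f,Q)=\lim_n H(Q^n)/n$ satisfies
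\begin{equation}\label{eq:hQ}
H(Q\mid f^{-1}\B)\le h(f,Q)\le H(Q\mid f^{-1}Q).
\end{equation}
It is the average of the corresponding entropies of the ergodic components. If $Q_k$ denotes the partition into $2^k$ equal intervals, then $h_{KS}(f)=\sup_kh(f,Q_k)$. See \cite{Walters} for background.

\subsection{Two auxiliary lemmas}

The first lemma extends \cite[Lemma~4.1]{MS} from uniform convergence to convergence in $L^1$. The second lets us work with discontinuous models.

\begin{lemma}\label{lem:cont}
If $f$ is aperiodic and the maps $f_j$ converge to $f$ in $L^1$, then $\Hpn(f_j)\to\Hpn(f)$ for each $n$.
\end{lemma}

\begin{proof}
We have $\phi\circ f_j\to\phi\circ f$ in $L^1$ for continuous $\phi$. Since all the maps preserve $\lambda$, this extends to every $\phi\in L^1$ by density. The inequality
\[
\|f_j^{t+1}-f^{t+1}\|_1\le\|f_j^t-f^t\|_1+\|f^t\circ f_j-f^t\circ f\|_1
\]
now gives $f_j^t\to f^t$ in $L^1$ by induction. The points $x_0,\dots,x_{n-1}$ are almost surely distinct, so $\lambda(\Pi_n^{f_j}\ne\Pi_n^f)\to0$. Entropy is continuous on the distributions over a finite set.
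\end{proof}

\begin{lemma}\label{lem:approx}
Let $f\in\Cl$, and let $T$ be a map with finitely many affine pieces, possibly discontinuous, such that $\sup|T-f|<\delta$. Then $T$ is an $L^1$ limit of maps $g\in\Cl$ with $\|g-f\|_\infty<\delta$.
\end{lemma}

\begin{proof}
Fix $\alpha>0$. Interpolate $T$ affinely across its jumps, using intervals of total length at most $\alpha$, and correct any removable discontinuities. If the intervals are short enough, the resulting continuous function $\gamma$ has no constant piece and $\|\gamma-f\|_\infty\le\sup|T-f|+\alpha$. The distribution function $F(y)=\lambda(\gamma\le y)$ is continuous, so $g=F\circ\gamma$ belongs to $\Cl$. Since $T$ preserves $\lambda$ and $\lambda(\gamma\ne T)\le\alpha$, we have $|F(y)-y|\le\alpha$. Thus $\|g-T\|_1\le2\alpha$ and $\|g-f\|_\infty\le\sup|T-f|+2\alpha$. Let $\alpha\to0$.
\end{proof}

\section{Universal bounds}\label{sec:bounds}

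\begin{proof}[Proof of Proposition \ref{prop:bounds}]
For the first limit, it suffices to show that $\max_\pi\lambda(\Pi_n=\pi)\to0$. The pattern partitions refine one another, so these maxima decrease. If they stay above some $c>0$, K\H{o}nig's lemma gives a set $A$ with $\lambda(A)\ge c$ on which all the $\Pi_n$ are constant and different from $\ast$.

By Poincar\'e recurrence, there are $x\in A$ and $k\ge1$ with $x_k\in A$. Say $x<x_k$; the other case is symmetric. The orbits of $x$ and $x_k$ are ordered in the same way, so $x_{jk}<x_{(j+1)k}$ implies $x_{(j+1)k}<x_{(j+2)k}$. Hence $(f^{jk}(y))_{j\ge0}$ is strictly increasing for $y=x$, and therefore for all $y\in A$. For some rational $r$, the set $\{y\in A:y<r<f^k(y)\}$ has positive measure. None of its points returns to it under $f^k$, a contradiction.

For the second limit, let $Q$ be a partition into $K$ intervals. Let $N=(N_1,\dots,N_K)$ count the visits of $x_0,\dots,x_{n-1}$ to these intervals. Given the itinerary, there are at most $\prod_aN_a!$ patterns. The standard estimate for multinomial coefficients gives
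\[
\prod_aN_a!\le n!\,(n+1)^K e^{-nH(N/n)},
\]
where $H(N/n)$ is the entropy of the probability vector $N/n$. By \eqref{eq:count},
\[
\log n!-\Hpn(f)\ge n\,\E H(N/n)-H(Q^n)-K\log(n+1).
\]
Let $\lambda=\int\nu\,d\tau(\nu)$ be the ergodic decomposition. Birkhoff's theorem gives $\E H(N/n)\to\int H_\nu(Q)\,d\tau$. Applying \eqref{eq:hQ} to each component, we obtain
\begin{equation}\label{eq:mutual}
\liminf_{n\to\infty}\frac{\log n!-\Hpn(f)}{n}\ge\int I_\nu(Q;f^{-1}Q)\,d\tau(\nu),
\end{equation}
where $I_\nu$ denotes mutual information.

The quantity $I_\nu(Q_k;f^{-1}Q_k)$ is nondecreasing in $k$. For $k\ge l$ it is at least $H_\nu(Q_l)-H_\nu(f^{-1}Q_l\mid Q_k)$. The last term tends to zero as $k\to\infty$, because the $Q_k$ generate $\B$. An ergodic measure with an atom is carried by a periodic orbit. Thus almost every $\nu$ is nonatomic, and for such $\nu$ we have $H_\nu(Q_l)\to\infty$. By monotone convergence, the right side of \eqref{eq:mutual} tends to infinity along $Q=Q_k$.
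\end{proof}

\section{Convergence without monotonicity}\label{sec:conv}

If the points of an orbit segment are well separated, a good approximation of $x$ determines their order. The difficulty lies with orbits that return extremely close to themselves. For these we count patterns directly.

\subsection{A counting lemma}

Let $z=(z_1,\dots,z_n)$ be a sequence of distinct reals with increasing rearrangement $w_1<\dots<w_n$. Its \emph{gaps} are the intervals $(w_j,w_{j+1})$. A gap is \emph{broken} if its endpoints are not consecutive terms of $z$. Put
\[
\Phi(z)=\sum_{j<n}\log(w_{j+1}-w_j),\qquad \ex(z)=\sum_{i<n}\log|z_{i+1}-z_i|-\Phi(z).
\]

\begin{lemma}\label{lem:counting}
We always have $\ex(z)\ge0$. The sequences of length $n$ with exactly $b$ broken gaps and with $\ex(z)\le\ell$ have at most
\[
\binom{n-1}{b}e^{5(b+1)+3\ell}
\]
different order patterns.
\end{lemma}

\begin{proof}
A \emph{run} of a set $J\subset\mathbb R$ is a maximal string of consecutive terms of $z$ lying in $J$. Let $c(J)$ be the number of runs.

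\emph{Step 1: a tree with few runs.} We use the familiar device of a randomly shifted dyadic grid. Partition $\mathbb R$ into half-open cells of length $u$, and consider the cells that meet $z$. The number of steps $z_i\to z_{i+1}$ that change cells is $\sum_Jc(J)-1$. The number of gaps with endpoints in different cells is $\sum_J1-1$. If the grid is shifted uniformly at random, the expectation of $\sum_J(c(J)-1)$ is therefore
\[
\psi(u)=\sum_{i<n}\min\Big(1,\frac{|z_{i+1}-z_i|}{u}\Big)-\sum_{j<n}\min\Big(1,\frac{w_{j+1}-w_j}{u}\Big).
\]
In particular $\psi\ge0$. Since $\int_0^\infty\big(\min(1,a/u)-\min(1,a'/u)\big)\,du/u=\log(a/a')$, we get
\[
\ex(z)=\int_0^\infty\psi(u)\,\frac{du}{u}\ge0 .
\]

Now take a uniformly shifted grid of mesh $2^{K+\theta}$, with $\theta$ uniform in $[0,1]$, and bisect its cells repeatedly. The expected sum of $c(J)-1$ over the occupied cells of all levels is
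\[
\sum_{k\ge0}\int_0^1\psi(2^{K+\theta-k})\,d\theta\le\frac{\ex(z)}{\log2}.
\]
For large $K$, all the terms lie in one top-level cell with probability at least $0.9$. Hence there is an outcome with this property for which the sum is at most $2\ex(z)$. The distinct nonempty traces of its cells on $\{z_1,\dots,z_n\}$ form a rooted binary tree. The leaves are the singletons, each internal node is split into a lower and an upper child, and
\begin{equation}\label{eq:tree}
\sum_{J\text{ a node}}(c(J)-1)\le2\ell .
\end{equation}

\emph{Step 2: contracting the unbroken gaps.} The broken gaps cut $w_1,\dots,w_n$ into $r=b+1$ blocks. The terms of each block appear consecutively in $z$, in increasing or decreasing order. Let $z'$ be the subsequence consisting of the smallest term of each block. The pattern of $z$ is determined by the positions of the broken gaps, the orientations of the blocks, and the pattern of $z'$. The first two items allow at most $\binom{n-1}{b}2^r$ choices.

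Restrict the tree to $z'$, discarding empty and repeated nodes. Deleting terms from a sequence cannot increase the number of runs of a set. Thus \eqref{eq:tree} still holds for the new tree, which has $r$ leaves and $2r-1$ nodes. In the last step, runs refer to $z'$.

\emph{Step 3: encoding $z'$.} There are at most $4^r$ shapes of the tree. For an internal node $J$ with children $J'$ and $J''$, list the runs of both children in their order of appearance. For each one, record which child it belongs to and whether it begins a run of $J$. This is a word of length $c(J')+c(J'')$ over four letters. Concatenate these words in a fixed order in which children precede parents.

The shape and the concatenated word determine the pattern. Indeed, the leaves correspond from left to right to the ranks $1,\dots,r$. Suppose that the runs of $J'$ and $J''$ are known, in order, as strings of ranks. Then we know the length of the word of $J$, and that word tells us how to assemble the runs of $J$. The single run of the root is the pattern of $z'$.

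By \eqref{eq:tree}, the concatenated word has length at most $2r-2+2\ell$, so there are at most $4^{2r+2\ell}$ such words. In total we have at most $\binom{n-1}{b}2^r4^{3r+2\ell}\le\binom{n-1}{b}e^{5r+3\ell}$ patterns.
\end{proof}

\subsection{Derivatives and close returns}

In the rest of this section, $f$ satisfies the hypothesis of Theorem \ref{thm:conv}. Define $\Lambda_r(x)$ as $\Lambda(x)$, but with the supremum restricted to $0<|y-x|\le r$. These functions are Lebesgue measurable, since their superlevel sets are projections of Borel sets.

Stepanov's theorem \cite[3.1.9]{Federer} says that a function is differentiable almost everywhere on the set where its difference quotients are locally bounded. So $f$ is differentiable on a Borel set $D\subset(0,1)$ of full measure. At $x\in D$ we have $|f'(x)|\ge1$, for otherwise $f$ would send a small interval around $x$ into a shorter one. Hence $1\le\Lambda_r\downarrow|f'|$ on $D$ as $r\downarrow0$. By dominated convergence,
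\begin{equation}\label{eq:chi}
\int\log\Lambda_r\,d\lambda\longrightarrow\chi:=\int\log|f'|\,d\lambda\qquad(r\to0).
\end{equation}

Up to a null set, $D$ is a countable disjoint union of Borel sets on which $f$ is Lipschitz. The area formula \cite[3.2.5]{Federer} therefore gives $\int\phi|f'|\,d\lambda=\int\sum_{x\in D\cap f^{-1}(y)}\phi(x)\,dy$ for Borel $\phi\ge0$. Thus, conditionally on $f(x)=y$, each preimage $x\in D$ has probability $1/|f'(x)|$. We draw two conclusions.

First, $f$ is injective on a subset of full measure of $\{|f'|=1\}$. Second, let $p_k(x)$ be the conditional probability of the interval $Q_k(x)$ given $f^{-1}\B$, evaluated at $x$. Then almost everywhere
\[
p_k(x)=\sum_{\substack{x'\in D\cap Q_k(x)\\ f(x')=f(x)}}\frac1{|f'(x')|}\ \downarrow\ \frac1{|f'(x)|}\qquad(k\to\infty).
\]
Since $H(Q_k\mid f^{-1}\B)=-\int\log p_k\,d\lambda$, inequality \eqref{eq:hQ} yields
\begin{equation}\label{eq:rokhlin}
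\chi\le h_{KS}(f).
\end{equation}

Write $\overline\phi$ for the conditional expectation of $\phi$ with respect to the invariant $\sigma$-algebra. The set $Z=\{\overline{\log|f'|}=0\}$ is invariant, and $|f'|=1$ almost everywhere on it. Fix $\eps>0$ and put
\[
\rho=\rho_n=e^{-\eps n},\qquad W_n=\{x:\ |x_i-x_j|>\rho\text{ for all }0\le i<j\le n\}.
\]
The next lemma says that close returns essentially occur only in $Z$. It is in the spirit of the recurrence estimates of Ornstein and Weiss \cite{OW}.

\begin{lemma}\label{lem:returns}
We have $\lambda(W_n^c\setminus Z)\to0$.
\end{lemma}

\begin{proof}
As $k\uparrow\infty$ and $c\downarrow0$, the sets
\[
A=\{\overline{-\log p_k}>2c,\ \ \overline{\log\Lambda}<1/c\}
\]
increase to $Z^c$ modulo a null set. It suffices to fix $k$ and $c$ and prove $\lambda(A\setminus W_n)\to0$. Write $Q=Q_k$, $p=p_k$ and $m=\lfloor c\eps n/4\rfloor$.

Since $m$ is comparable to $n$, Birkhoff's theorem shows that all $x\in A$ outside a set of measure $o(1)$ satisfy
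\begin{equation}\label{eq:windows}
\prod_{t<m}p(x_{i+t})\le e^{-cm},\qquad \prod_{t<m}\Lambda(x_{i+t})\le e^{2m/c}\le e^{\eps n/2}\qquad\text{for all }i\le n .
\end{equation}
After discarding a further set of measure $O(ne^{-\eps n/2})$, no $x_t$ with $t<n+m$ lies within $e^{-\eps n/2}$ of an endpoint of an interval of $Q$.

Suppose a remaining point has $|x_i-x_j|\le\rho$ for some $i<j\le n$. By \eqref{eq:windows}, we have $|x_{i+t}-x_{j+t}|\le e^{-\eps n/2}$ for $t<m$, so $Q(x_{i+t})=Q(x_{j+t})$. Thus $x_i\in B_{j-i}$, where
\[
B_l=\Big\{x:\ Q(x_t)=Q(x_{t+l})\text{ for all }t<m,\quad \prod_{t<m}p(x_t)\le e^{-cm}\Big\}.
\]
For $l\ge1$, let $\phi(x)=\mathbf 1_{\{Q(x)=Q(x_l)\}}/p(x)$. The interval $Q(x_l)$ is determined by $f(x)$, so $\E(\phi\mid f^{-1}\B)\le1$. By induction on $m$, we get $\E\prod_{t<m}\phi(x_t)\le1$. This product is at least $e^{cm}$ on $B_l$, whence $\lambda(B_l)\le e^{-cm}$. Summing over $i$ and $l$ gives a total measure of at most $(n+1)^2e^{-cm}$, which tends to zero.
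\end{proof}

\subsection{The convergence theorem}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
\emph{Step 1: the lower bound.} This step is known \cite{BKP}; we include it to account for the symbol $\ast$. Let $Q$ consist of $K$ intervals. If $\Pi_n\ne\ast$, the itinerary is determined by $\Pi_n$ and the numbers of visits to the intervals. If $\Pi_n=\ast$, then almost surely $x$ has some least period $q<n$, and given $q$ there are at most $K^q$ itineraries. Hence
\[
H(Q^n)\le\Hpn(f)+(K+1)\log(n+1)+\log K\sum_{q<n}q\,\lambda(\text{least period}=q).
\]
The last sum is $o(n)$ by dominated convergence. So $h_{KS}(f)\le\liminf_n\Hpn(f)/n$. In view of \eqref{eq:rokhlin}, it remains to prove that
\begin{equation}\label{eq:goal}
\Hp_{n+1}(f)\le(\chi+4\eps)n+o(n).
\end{equation}
Put $\Omega_n=\{\Pi_{n+1}\ne\ast\}$ and $V_n=\Omega_n\setminus W_n$. We encode the pattern separately on $W_n$ and on $V_n$.

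\emph{Step 2: separated orbits.} As in Ma\~n\'e's proof of Pesin's formula \cite{Mane}, we record $x$ with a precision that depends on its orbit. Let
\[
N(x)=\Big\lceil\sum_{t<n}\log\Lambda_\rho(x_t)\Big\rceil,\qquad Y(x)=\lfloor 2e^{N(x)}x/\rho\rfloor .
\]
If $x,x'\in W_n$ have the same $N$ and $Y$, then $|x-x'|<\rho e^{-N}/2$. Induction on $t\le n$ gives
\[
|x_t-x'_t|\le|x-x'|\prod_{s<t}\Lambda_\rho(x_s)<\rho/2 .
\]
So $(N,Y)$ determines $\Pi_{n+1}$ on $W_n$. Given $N$, there are at most $3e^N/\rho$ values of $Y$. Also $\E N=\chi n+o(n)$ by \eqref{eq:chi}, since $\rho\to0$. Now \eqref{eq:count} and \eqref{eq:integer} give
\begin{equation}\label{eq:W}
H(N,Y)\le(\chi+\eps)n+o(n).
\end{equation}

\emph{Step 3: the size of $\ex$ on $V_n$.} For $x\in\Omega_n$, arrange $x_0,\dots,x_{n-1}$ as $y_1<\dots<y_n$, and set $z_i=f(y_i)$. The $z_i$ are the points $x_1,\dots,x_n$ in some order. Let $G(x)=\Phi(x_0,\dots,x_{n-1})$. Then $\Phi(z)=G(f(x))$, and so
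\[
\ex(z)=\sum_{i<n}\log\frac{|f(y_{i+1})-f(y_i)|}{y_{i+1}-y_i}+G(x)-G(f(x)).
\]
Fix $0<r<1$. At most $1/r$ of the differences $y_{i+1}-y_i$ exceed $r$, and the corresponding quotients are at most $1/r$. Therefore
\begin{equation}\label{eq:excess}
0\le\ex(z)\le\sum_{t<n}\log\Lambda_r(x_t)+\frac1r\log\frac1r+G(x)-G(f(x)).
\end{equation}

In particular, $(G\circ f-G)^+$ is integrable on the invariant set $\Omega_n$. The truncations $G_M=\max(G,-M)$ are bounded, so $\int_{\Omega_n}(G_M\circ f-G_M)\,d\lambda=0$. The positive and negative parts of $G_M\circ f-G_M$ increase to those of $G\circ f-G$. Hence $G\circ f-G$ is integrable on $\Omega_n$, with integral zero.

On $W_n$, adding $x_0$ or $x_n$ to $\{x_1,\dots,x_{n-1}\}$ multiplies the product of the gap lengths by a factor of the form $a$ or $aa'/(a+a')$, where $a,a'\in(\rho,1]$. This factor lies in $[\rho/2,1]$. So $|G\circ f-G|\le\eps n+\log2$ on $W_n$, and
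\[
\int_{V_n}(G-G\circ f)\,d\lambda=\int_{W_n}(G\circ f-G)\,d\lambda\le\eps n+\log2 .
\]
By the $L^1$ ergodic theorem and Lemma \ref{lem:returns},
\[
\int_{V_n}\sum_{t<n}\log|f'(x_t)|\,d\lambda=n\int_{V_n\setminus Z}\overline{\log|f'|}\,d\lambda+o(n)=o(n).
\]
Replacing $|f'|$ by $\Lambda_r$ on the left adds at most $n\int\log(\Lambda_r/|f'|)\,d\lambda$. Integrate \eqref{eq:excess} over $V_n$, divide by $n$, and let $n\to\infty$ and then $r\to0$. We obtain
\begin{equation}\label{eq:Eex}
\int_{V_n}\ex(z)\,d\lambda\le\eps n+o(n).
\end{equation}

\emph{Step 4: the broken gaps on $V_n$.} Let $b(z)$ be their number, and fix $\kappa>0$. Recall that $|f'|=1$ almost everywhere on $Z$. By Lusin's theorem and the definition of the derivative, there are $r>0$ and a compact set $C\subset Z$ with $\lambda(Z\setminus C)<\kappa$ such that:
\begin{itemize}
\item $f|_C$ is continuous and injective;
\item for each $v\in C$, the quotient $(f(y)-f(v))/(y-v)$ has the sign of $f'(v)$ whenever $0<|y-v|\le r$.
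\end{itemize}
By compactness there is $r'>0$ such that $v,v'\in C$ and $|f(v)-f(v')|<r'$ imply $|v-v'|\le r$.

Consider a gap of $z$ of length less than $r'$, with endpoints $z_i,z_j$, where $i<j$ and $y_i,y_j\in C$. Then $y_j-y_i\le r$. If $j>i+1$, the sign conditions at $y_i$ and $y_j$ place $z_{i+1}$ strictly between $z_i$ and $z_j$, which is impossible. So this gap is not broken. It follows that
\[
b(z)\le2\,\#\{t<n:x_t\notin C\}+1/r' .
\]
We use this on $Z$, which is invariant, and the bound $b(z)\le n$ elsewhere. This gives $\int_{V_n}b(z)\,d\lambda\le2\kappa n+1/r'+n\lambda(V_n\setminus Z)$. Since $\kappa$ is arbitrary, Lemma \ref{lem:returns} yields
\begin{equation}\label{eq:Eb}
\int_{V_n}b(z)\,d\lambda=o(n).
\end{equation}

\emph{Step 5: conclusion.} On $V_n$, let $\pi$ be the pattern of $z$, and put $b=b(z)$ and $\ell=\lceil\ex(z)\rceil$. Off $V_n$, let $\pi=\ast$ and $b=\ell=0$. We have $\binom{n-1}{b}\le e^{nh_2(b/n)}$, and $h_2$ is concave. Hence Lemma \ref{lem:counting}, together with \eqref{eq:count}, \eqref{eq:integer}, \eqref{eq:Eex} and \eqref{eq:Eb}, gives
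\begin{equation}\label{eq:V}
H(\pi)\le H(b,\ell)+nh_2(\E b/n)+5(\E b+1)+3\E\ell\le3\eps n+o(n).
\end{equation}

On $V_n$, the pattern $\Pi_{n+1}$ is determined by $\pi$ and the ranks of $x_0$ and $x_n$ among $x_0,\dots,x_n$. Indeed, suppose the rank of $x_t$ is known, with $t<n$. The rank of $x_n$ then tells us which $y_i$ equals $x_t$. Next, $\pi$ gives the rank of $x_{t+1}$ among $x_1,\dots,x_n$. Finally, the rank of $x_0$ converts this into its rank among all $n+1$ points. Therefore
\[
\Hp_{n+1}(f)\le\log3+H(N,Y)+H(\pi)+2\log(n+1),
\]
where $\log 3$ accounts for the choice between $W_n$, $V_n$ and $\Omega_n^c$. Now \eqref{eq:W} and \eqref{eq:V} imply \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BV}]
Let $x\in I_k$ and $\Lambda(x)>t$. Then either $x$ lies within $1/t$ of an endpoint of $I_k$, or $x$ belongs to a closed interval $J\subset I_k$ on which the variation of $f$ exceeds $t|J|$. By the Vitali covering lemma, the points of the second kind have measure at most $5v_k/t$. Thus
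\[
\int_{I_k}\log^+\Lambda\,d\lambda\le\int_1^\infty\min\Big(|I_k|,\frac{5v_k+2}{t}\Big)\frac{dt}{t}=|I_k|\Big(1+\log\frac{5v_k+2}{|I_k|}\Big).
\]
The sum over $k$ is finite, so Theorem \ref{thm:conv} applies.
\end{proof}

\section{Generic growth of permutation entropy}\label{sec:generic}

\subsection{The uniform topology}

The high-entropy construction in \cite{MS} combines a permutation of grid cells with many laps inside each cell. We use the same architecture, but allow an arbitrary map inside the cells and postpone continuity to the end. The gain is that one grid serves for all $n$ and all target values. The cell permutation is found by the method of Lax \cite{Lax}. Block sums were used to mix pattern distributions by Abrams, Babson, Landau, Landau and Pommersheim \cite{ABLLP}.

\begin{lemma}\label{lem:range}
For every $f\in\Cl$ and $\delta>0$ there is an integer $m$ with the following property. Whenever $n\ge2$ and
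\[
\log m+1\le b\le\log n!-n\log m-1,
\]
there is an aperiodic map $T$ with finitely many affine pieces such that $\sup|T-f|<\delta$ and $\Hpn(T)=b$.
\end{lemma}

\begin{proof}
Choose $m>3/\delta$ so that $f$ oscillates by less than $\delta/3$ on each cell $I_j=[j/m,(j+1)/m]$, $0\le j<m$. The matrix with entries $m\lambda(I_i\cap f^{-1}I_j)$ is doubly stochastic. By the Birkhoff--von Neumann theorem, there is a permutation $\sigma$ such that $f(I_j)$ meets $I_{\sigma(j)}$ for every $j$. For an aperiodic $\lambda$-preserving $S:[0,1)\to[0,1)$, define
\[
T_S\Big(\frac{j+u}{m}\Big)=\frac{\sigma(j)+S(u)}{m}\quad(0\le j<m,\ 0\le u<1),\qquad T_S(1)=f(1).
\]
Then $T_S$ preserves $\lambda$, is aperiodic, and satisfies $\sup|T_S-f|\le2\delta/3$.

For a uniform starting point, $j$ and $u$ are independent and uniform. The pattern $\Pi_n^{T_S}$ is a function of $j$ and $\Pi_n^S(u)$, and this function does not depend on $S$. Conversely, $j$ splits the times $t<n$ into at most $m$ classes according to the value of $\sigma^t(j)$. Within each class, $\Pi_n^{T_S}$ gives the order of the points $S^t(u)$. There are at most $m^n$ ways to interleave these ordered lists. Hence
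\[
\Hpn(S)=H(\Pi_n^S\mid j)\le H(\Pi_n^{T_S}\mid j)+n\log m,
\]
and altogether
\begin{equation}\label{eq:skew}
\Hpn(S)-n\log m\le\Hpn(T_S)\le\Hpn(S)+\log m .
\end{equation}

Now fix $n$. Let $S_0$ be the rotation by an irrational angle $\beta>0$. Its pattern is increasing with probability at least $1-n\beta$, so $\Hpn(S_0)\le1$ for small $\beta$. Let $S_1(u)=Lu \bmod 1$. The digits $\lfloor LS_1^t(u)\rfloor$, $t<n$, are independent and uniform. They are distinct with probability at least $1-n^2/L$, and on this event the pattern is uniform on $S_n$. So $\Hpn(S_1)\ge\log n!-1$ for large $L$. By \eqref{eq:skew},
\[
\Hpn(T_{S_0})\le b\le\Hpn(T_{S_1}).
\]

For $0<s<1$, let $S_s$ consist of a rescaled copy of $S_1$ on $[0,s)$ and a rescaled copy of $S_0$ on $[s,1)$. It is aperiodic and has finitely many affine pieces. The pattern distribution of $T_{S_s}$ is the mixture of those of $T_{S_1}$ and $T_{S_0}$ with weights $s$ and $1-s$. Its entropy is continuous in $s\in[0,1]$, so it equals $b$ for some $s$.
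\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A generic element of $\Cl$ is weakly mixing \cite{BT}, and hence aperiodic. So (i) implies (ii), by Baire's theorem. If (ii) holds, then $b_n=\Hpn(f)+O(1)$ along a subsequence, and Proposition \ref{prop:bounds} gives (iii).

Assume (iii) and fix $(\eps_n)$. It suffices to show that, for each $N$, the set
\[
U_N=\{g\in\Cl:\ |\Hpn(g)-b_n|<\eps_n\text{ for some }n>N\}
\]
has dense interior. Given $f\in\Cl$ and $\delta>0$, take $m$ from Lemma \ref{lem:range}. By (iii), there is $n>N$ for which both $b_n$ and $(\log n!-b_n)/n$ exceed $\log m+1$. The lemma provides $T$ with $\sup|T-f|<\delta$ and $\Hpn(T)=b_n$.

By Lemma \ref{lem:cont}, there is $\eta>0$ such that every map $g$ with $\|g-T\|_1<\eta$ satisfies $|\Hpn(g)-b_n|<\eps_n$. The set
\[
\{g\in\Cl:\ \|g-T\|_1<\eta,\ \|g-f\|_\infty<\delta\}
\]
is therefore contained in $U_N$. It is open in $\Cl$, and it is nonempty by Lemma \ref{lem:approx}. This proves (i).
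\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:extremes}]
For large $n$, put $c_n=\sqrt{\min(a_n,\log n)}$. Both $b_n=c_n$ and $b_n=\log n!-nc_n$ satisfy (iii). Apply (i) to each of them with $\eps_n=1$, and note that $c_n=o(a_n)$.
\end{proof}

\subsection{Moduli of continuity weaker than Lipschitz}

Here we use two known perturbations: the window perturbations of Bobok and Troubetzkoy \cite{BT}, and the low-entropy perturbation of Maga \cite{Maga}, also used in \cite{MS}. What we add is that both can be performed at arbitrarily small scales with a fixed Lipschitz constant.

\begin{proof}[Proof of Theorem \ref{thm:modulus}]
If $u$ is $L$-Lipschitz and $0<t_0\le1$, then
\[
\|u\|_\omega\le\|u\|_\infty+L\sup_{0<t\le t_0}\frac{t}{\omega(t)}+\frac{2\|u\|_\infty}{\omega(t_0)} .
\]
So uniform convergence with bounded Lipschitz constants implies convergence in $\Cw$.

Call $g\in\CPA$ \emph{expanding} if $|g'|>1$ on every piece. Each iterate of such a map has finitely many fixed points, so $g$ is aperiodic. By Lemma \ref{lem:cont}, every $\Hpn$ is continuous at $g$. Moreover $\Hpn(g)/n\to\int\log|g'|\,d\lambda$ by Theorem \ref{thm:conv}. We will show that each $f\in\CPA$ is a limit in $\Cw$ of expanding maps for which this integral exceeds a prescribed $N$, and also of expanding maps for which it is less than $1/N$. Then the sets
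\[
\{g:\Hpn(g)>Nn\text{ for some }n>N\},\qquad \{g:\Hpn(g)<n/N\text{ for some }n>N\}
\]
have dense interior in $\Cw$, and the theorem follows.

\emph{Large entropy.} Fix an odd $L\ge3$. Let $\zeta_M\in\CPA$ fix the points $j/M$ and map each interval $[j/M,(j+1)/M]$ onto itself with $L$ full laps of slope $\pm L$. As $M\to\infty$, the maps $f\circ\zeta_M\in\CPA$ converge uniformly to $f$ with bounded Lipschitz constants. Since $|f'|\ge1$, their slopes are at least $L$ in absolute value. Take $L>e^N$.

\emph{Small entropy.} By the previous paragraph, we may assume that $3\le|f'|\le L$ for some $L$. Fix $0<\alpha<1$. Partition the range into intervals $J$ of length less than $\delta$, whose endpoints include the values of $f$ at $0$, $1$ and all breakpoints. The preimage of the interior of $J$ consists of intervals $I_1,\dots,I_k$, each mapped affinely onto it. The numbers $p_i=|I_i|/|J|$ lie in $[1/L,1/3]$ and sum to one, so $k\le L$.

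Split $J$ into intervals $J_i$ of lengths $p_i|J|$, and set
\[
q_i=(1-\alpha)\mathbf 1_{J_i}+\alpha p_i\quad\text{on }J .
\]
Then $\int_Jq_i\,d\lambda=|I_i|$ and $\sum_iq_i=1$. On $I_i$, replace $f$ by the monotone bijection onto $J$ that has the same orientation and whose inverse has absolute slope $q_i$. Doing this for all $J$ gives $g\in\CPA$ with $\|g-f\|_\infty<\delta$ and $1<|g'|\le L/\alpha$.

At each point of $J$, the probability vector $(q_i)$ is a mixture of a point mass and $(p_i)$, with weights $1-\alpha$ and $\alpha$. Hence
\[
\int\log|g'|\,d\lambda=\sum_J\int_J\Big(-\sum_iq_i\log q_i\Big)\,d\lambda\le h_2(\alpha)+\alpha\log L .
\]
Choose $\alpha$ so that the right side is less than $1/N$, and then let $\delta\to0$.
\end{proof}

\end{document}
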